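\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title[All tensor products from one framed construction]{Canonical bases of all tensor products arising from one framed construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B37}
\keywords{Canonical basis, Tensor product, Quantum group, Framed construction}

\begin{abstract}
For a quantum group of rank $r$, we construct one fundamental module of one quantum group of rank $2r+1$ which contains every tensor product of simple integrable highest weight modules, compatibly with the canonical bases. The bound $2r+1$ is optimal for every $r\geqslant 2$, even if subquotients are allowed. In finite type, we prove that rank $r+1$ is enough for subquotients: all tensor products arise from the simple highest weight modules of any connected enlargement of infinite type, such as the affine one.
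\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $(I,\cdot)$ be a Cartan datum, not necessarily symmetric, and let $\U$ be its quantized enveloping algebra. We write $\Lambda_\lambda$ for the simple integrable $\U$-module of highest weight $\lambda$. An \emph{enlargement} of $I$ is a Cartan datum $\tilde I\supset I$ whose bilinear form extends that of $I$. It gives a bigger quantum group $\tilde\U\supset\U$ with simple modules $\tilde\Lambda_\kappa$.

The canonical basis of $\Lambda_\lambda$ is due to Lusztig and Kashiwara, see \cite{Lusztig,Kashiwara-1991}. Lusztig defined canonical bases of tensor products through the quasi-$\mathcal R$-matrix, and Bao-Wang \cite{Bao-Wang} extended the definition to $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ in all types. In symmetric type, their positivity follows from categorification, see \cite{Zheng,Webster}.

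In \cite{Fang-Lan}, Fang-Lan proved for symmetric $I$ that $\Lambda_{\lambda_1}\otimes\Lambda_{\lambda_2}$, together with its canonical basis, is a submodule of some $\tilde\Lambda_\kappa$, where $\tilde I$ has $|I|$ new vertices. The underlying submodule had been considered by Li \cite{Li}. For $n$ factors, they sketched a construction with $(n-1)|I|$ new vertices. In \cite{Fang-He-1,Fang-He-2,Fang-He-3}, Fang-He developed this method for lowest weight factors and for the modified quantum group, and proved Lusztig's positivity conjecture in all symmetric types. As far as we know, in all realizations of this kind the bigger quantum group grows with the number of factors.

One may therefore ask how big the bigger quantum group has to be. We show that it does not have to grow at all.

\smallskip\noindent
\textbf{(A)} \emph{For any $I$, there is an enlargement with $|I|+1$ new vertices, and one fundamental module of it, which contains every $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ as a based submodule}, see Theorem \ref{universal}. Neither the enlargement nor the module depends on $n$ or on the weights.

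\smallskip\noindent
\textbf{(B)} \emph{If $I$ is of finite type and $\tilde I$ is any connected enlargement of infinite type, then every $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ is a based subquotient of some $\tilde\Lambda_\kappa$}, see Theorem \ref{finite type}. So one new vertex is enough for subquotients in finite type.

\smallskip\noindent
\textbf{(C)} \emph{The number $|I|+1$ in {\rm(A)} is optimal}, see Theorem \ref{lower bound}. It cannot be lowered for any $I$ if, as in \cite{Fang-Lan} and in (A), the top vector is obtained by applying only new generators. If $I$ is symmetric and each vertex has at least three neighbours or at least four edges, then it cannot be lowered even for arbitrary based subquotients.

\smallskip
The proofs are arranged in five steps.\\
\textbf{Step 1}. To any word in the new vertices we attach a $\U$-linear map from a tensor product to $\tilde\Lambda_\kappa$, see Definition \ref{iota}.\\
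\textbf{Step 2}. For words without repeated letters and suitable $\kappa$, we prove that this map preserves the canonical bases, see Proposition \ref{distinct}.\\
\textbf{Step 3}. We allow repeated letters. Their effect on the bilinear form is controlled by the word alone, and the map preserves the canonical bases as soon as the word is tight and admissible, see Theorem \ref{tight}. One separating vertex produces enough such words, and this gives (A).\\
\textbf{Step 4}. In finite type, we replace the letters by extremal vectors which are far apart in the Bruhat order. This gives (B).\\
\textbf{Step 5}. We obtain (C) by studying the tensor powers of a fundamental module near the top vector.

Several ingredients come from earlier work. Step 2 is a version of the theorem of Fang-Lan with one new vertex for each factor, as in Crawley-Boevey's treatment of framings \cite{CB}; we include a short proof which covers the symmetrizable case. Tight monomials were studied by Lusztig \cite{Lusztig-tight} and Reineke \cite{Reineke}. Fang-He \cite{Fang-He-3} also insert new generators and recognize a canonical basis element by its norm. Lemma \ref{standard} is a simple case of standard monomial theory, see \cite{Littelmann}. For $\mathfrak{sl}_n\subset\widehat{\mathfrak{sl}}_n$, statement (B) is suggested by the wedge model of the Fock space \cite{KMS}.

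We do not determine the least number of new vertices needed for subquotients when $I$ is of infinite type and is not covered by (C), for example when $I$ is affine. There we only prove the upper bound $|I|+1$.

\section{Preliminaries}

We follow \cite{Lusztig}, and assume $I\neq\varnothing$. We set $d_i=i\cdot i/2$, $v_i=v^{d_i}$, $\A=\mathbb Z[v,v^{-1}]$ and $\mathbf A=\mathbb Q[[v^{-1}]]\cap\mathbb Q(v)$. The datum is symmetric if all $d_i=1$. The modules below, their canonical bases and the actions of $E_i,F_i$ depend on a weight $\lambda$ only through the integers $\langle i,\lambda\rangle$. So we always use the simply connected root datum. The weight lattice $X$ has the basis of fundamental weights $\omega_i$, the simple roots satisfy $\langle l,\alpha_i\rangle=l\cdot i/d_l$, and $X^+$ is the set of dominant weights.

For an enlargement $\tilde I$, we set $J=\tilde I\setminus I$, and mark the objects attached to $\tilde I$ with a tilde. The restriction $\tilde X\to X$, $\kappa\mapsto\kappa|_I$ is surjective. For any $j\in J$, we set $\mu_j=-\alpha_j|_I\in X^+$.

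\subsection{The algebra $\f$}
Let $\f$ be Lusztig's $\mathbb N[I]$-graded algebra with generators $\theta_i$ and integral form ${}_\A\f$. Let $x\mapsto x^-$ be its embedding into $\U$ with $\theta_i^-=F_i$. By \cite[Proposition 1.2.3]{Lusztig} and induction on $N$, its bilinear form is
\begin{equation}\label{form}
(\theta_{i_1}\cdots\theta_{i_N},\theta_{l_1}\cdots\theta_{l_N})=\prod_{a=1}^N(1-v_{i_a}^{-2})^{-1}\sum_{\tau}\ \prod_{a<b,\ \tau(a)>\tau(b)}v^{i_a\cdot i_b},
\end{equation}
where $\tau$ runs over the permutations with $l_{\tau(a)}=i_a$ for all $a$.

\begin{theorem}[{\cite[Theorems 14.2.3, 14.3.2, 14.4.3]{Lusztig}}]\label{B}
The canonical basis $\B$ is a homogeneous $\A$-basis of ${}_\A\f$ with the following properties.\\
{\rm(a)} We have $(b,b')\in\delta_{b,b'}+v^{-1}\mathbb Z[[v^{-1}]]$ for any $b,b'\in\B$. The set $\pm\B$ consists exactly of the bar-invariant $x\in{}_\A\f$ with $(x,x)\in1+v^{-1}\mathbb Z[[v^{-1}]]$.\\
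{\rm(b)} If $b\in\B$ lies in $\theta_i^n\f\setminus\theta_i^{n+1}\f$, then some element of $\B$ has the coefficient $[n+1]_i$ in $\theta_ib$. In particular, $\theta_ib\notin-\B$.
\end{theorem}

\subsection{Based modules}
A based module is an integrable module $M$ with a basis $\B(M)$ satisfying \cite[27.1.2(a)--(d)]{Lusztig}. Thus $\B(M)$ consists of weight vectors, its $\A$-span ${}_\A M$ is stable under the divided powers, and the bar-involution fixing it is compatible with that of $\U$. Moreover, its $\mathbf A$-span $L(M)$ is stable under Kashiwara's operators, and these make $\B(M)$ a crystal modulo $v^{-1}L(M)$. We denote the crystal operators by $\tilde e_i,\tilde f_i$.

A \emph{based submodule} is a submodule spanned by a subset of $\B(M)$. A \emph{based subquotient} is a quotient $M'/M''$ of two based submodules, with the basis $\B(M')\setminus\B(M'')$. We use both terms up to isomorphisms which preserve the bases. A \emph{based embedding} is an injective homomorphism sending basis elements to basis elements. A based $\tilde\U$-module is also a based $\U$-module.

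The module $\Lambda_\lambda$ with highest weight vector $\eta_\lambda$ is based, with $\B(\Lambda_\lambda)=\{b^-\eta_\lambda\mid b\in\B\}\setminus\{0\}$. The nonzero vectors $b^-\eta_\lambda$ are pairwise distinct. For homogeneous $x\in\f$, the \emph{degree} of $x^-\eta_\lambda$ is the degree of $x$. The next lemma is standard, compare \cite[Proposition 27.1.7]{Lusztig}.

\begin{lemma}\label{top}
Let $M$ be a based module, and let $m\in\B(M)$ be of weight $\lambda$ and killed by all $E_i$. Then $\eta_\lambda\mapsto m$ defines a based embedding $\Lambda_\lambda\to M$.
\end{lemma}
\begin{proof}
The map exists since $M$ is integrable, and it is injective since $\Lambda_\lambda$ is simple. It commutes with Kashiwara's operators, which generate both $L(\Lambda_\lambda)$ and the crystal $\B(\Lambda_\lambda)$ from $\eta_\lambda$. So the image of $b\in\B(\Lambda_\lambda)$ is congruent modulo $v^{-1}L(M)$ to an element $c\in\B(M)\cup\{0\}$. Some product of the $\tilde e_i$ takes $b$ to $\eta_\lambda$, and so $c\neq0$. The image is bar-invariant and lies in ${}_\A M$, hence it equals $c$.
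\end{proof}

\subsection{Canonical bases of tensor products}
We use the comultiplication $\Delta(E_i)=E_i\otimes1+K_{d_ii}\otimes E_i$, $\Delta(F_i)=1\otimes F_i+F_i\otimes K_{-d_ii}$. The quasi-$\mathcal R$-matrix is $\Theta=\sum_{\nu\in\mathbb N[I]}\Theta_\nu$ with $\Theta_\nu\in\U^-_\nu\otimes\U^+_\nu$ and $\Theta_0=1$, and we set $\Psi(m\otimes n)=\Theta(\bar m\otimes\bar n)$. Unless stated otherwise, a \emph{tensor product} means a module $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ with $\lambda_k\in X^+$.

\begin{theorem}[{\cite[Section 2]{Bao-Wang}}]\label{BW}
Let $M$ be a based module and $N$ a tensor product. For any $m\in\B(M)$ and $n\in\B(N)$, there is a unique $\Psi$-invariant element
$$m\diamondsuit n\in m\otimes n+\sum_{m'\in\B(M),\,n'\in\B(N)}v^{-1}\mathbb Z[v^{-1}]\,m'\otimes n'.$$
These elements make $M\otimes N$ a based module with the bar-involution $\Psi$, and this construction is associative. Moreover, $m\diamondsuit\eta_\lambda=m\otimes\eta_\lambda$, and ${}_\A(M\otimes\Lambda_\lambda)$ is spanned by the vectors $x^-(m\otimes\eta_\lambda)$ with $x\in{}_\A\f$ and $m\in{}_\A M$.
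\end{theorem}

By Lemma \ref{top}, there is a based embedding
\begin{equation}\label{chi}
\chi:\Lambda_{\lambda_1+\cdots+\lambda_n}\to\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}.
\end{equation}
The tensor product rule for crystals \cite[Section 20.2]{Lusztig} gives
\begin{equation}\label{rule}
\tilde e_i^{\max}(m\diamondsuit n)=\tilde e_i^{\,k}m\,\diamondsuit\,\tilde e_i^{\max}n,\qquad k=\max(0,\varepsilon_i(m)-\varphi_i(n)).
\end{equation}
In particular, any element of $\B(M\otimes\Lambda_\lambda)$ is obtained from some $m\otimes\eta_\lambda$ by operators $\tilde f_i$.

Let $\tilde I$ be an enlargement. The \emph{depth} of a vector of degree $\nu$ in $\tilde\Lambda_\kappa$ is $\sum_{j\in J}\nu_j$. Depths add in a tensor product $N$ of $\tilde\U$-modules, and the part $N_d$ of depth $d$ is a based $\U$-submodule. The case $\tilde I=I$ is allowed in the next lemma.

\begin{lemma}\label{subquotient}
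Let $M$ be a based $\tilde\U$-module and $N$ a tensor product of $\tilde\U$-modules. Let $M_1$ and $N_1$ be based $\U$-subquotients of $M$ and $N_d$ respectively, where $N_1$ is a tensor product of $\U$-modules. Then the elements $m\diamondsuit n$ with $m\in\B(M_1)$ and $n\in\B(N_1)$ form the basis of a based $\U$-subquotient of $M\otimes N$, which is isomorphic to the based module $M_1\otimes N_1$. It is a submodule if $d=0$ and $M_1,N_1$ are submodules.
\end{lemma}
\begin{proof}
Write $M_1=M'/M''$ and $N_1=N'/N''$, and set
$$V'=M'\otimes N'+M\otimes N_{<d},\qquad V''=M''\otimes N'+M'\otimes N''+M\otimes N_{<d}.$$
We have $\tilde\Theta_\nu=\Theta_\nu$ for $\nu\in\mathbb N[I]$, and the other $\tilde\Theta_\nu$ lower the depth of the second factor. So $V',V''$ are stable under $\U$ and $\tilde\Psi$, and $\tilde\Psi$ induces $\Psi$ on $V'/V''=M_1\otimes N_1$. Both spaces are spanned by pure tensors of basis elements. The triangular construction of the elements $m\diamondsuit n$ can be performed inside each of them, so they are spanned by the corresponding $m\diamondsuit n$. The uniqueness in Theorem \ref{BW} identifies the resulting basis of $V'/V''$.
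\end{proof}

\section{Framed construction of the tensor product}

We fix an enlargement $\tilde I=I\sqcup J$ and $\kappa\in\tilde X^+$, and set $\xi=\kappa|_I$. By Lemma \ref{top}, we identify $\Lambda_\xi$ with $\U\eta_\kappa\subset\tilde\Lambda_\kappa$.

\subsection{The map attached to a word}

\begin{lemma}\label{intertwiner}
For any $j\in J$, there is a unique $\U$-linear map $\phi_j:\tilde\Lambda_\kappa\otimes\Lambda_{\mu_j}\to\tilde\Lambda_\kappa$ such that $\phi_j(m\otimes\eta_{\mu_j})=F_jm$.
\end{lemma}
\begin{proof}
Let $M=\tilde\Lambda_\kappa$, and regard $\f$ as the Verma module of highest weight $\mu_j$. The map $\f\otimes M\to M\otimes\f$, $x\otimes m\mapsto x^-(m\otimes1)$ is bijective by triangularity. So $M\otimes\f$ is induced from the $\U^0\U^+$-module $M\otimes1$. Since $F_j$ commutes with $E_i$ for $i\in I$, the map $m\otimes1\mapsto F_jm$ is $\U^0\U^+$-linear, and it extends uniquely to a $\U$-linear map $M\otimes\f\to M$.

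The kernel of $M\otimes\f\to M\otimes\Lambda_{\mu_j}$ is generated by the vectors $m\otimes\theta_i^{(n+1)}$ with $i\in I$ and $n=\langle i,\mu_j\rangle$. We have $F_i^{(a)}(m\otimes1)=\sum_{s+t=a}v_i^{s(t-n)}F_i^{(s)}m\otimes\theta_i^{(t)}$. By the binomial identity \cite[1.3.4]{Lusztig}, this gives
$$m\otimes\theta_i^{(n+1)}=\sum_{a+b=n+1}(-1)^bF_i^{(a)}(F_i^{(b)}m\otimes1).$$
The image of this vector is $\sum(-1)^bF_i^{(a)}F_jF_i^{(b)}m$, which is zero by the Serre relation.
\end{proof}

\begin{definition}\label{iota}
For any word $\bj=(j_1,\dots,j_m)$ in $J$, we set
$$T_\bj=\Lambda_\xi\otimes\Lambda_{\mu_{j_1}}\otimes\cdots\otimes\Lambda_{\mu_{j_m}}.$$
We define the $\U$-linear map $\iota_\bj:T_\bj\to\tilde\Lambda_\kappa$ to be the inclusion if $m=0$, and to be $\phi_{j_m}(\iota_{\bj'}\otimes\mathrm{Id})$ if $m>0$, where $\bj'=(j_1,\dots,j_{m-1})$.
\end{definition}

Writing $\eta$ for the highest weight vectors, for any $x_0,\dots,x_m\in\f$ we have
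\begin{equation}\label{iota formula}
\iota_\bj\bigl(x_m^-(\cdots x_1^-(x_0^-\eta\otimes\eta)\cdots\otimes\eta)\bigr)=(x_m\theta_{j_m}\cdots x_1\theta_{j_1}x_0)^-\eta_\kappa.
\end{equation}
By Theorem \ref{BW}, the arguments on the left with $x_a\in{}_\A\f$ span ${}_\A T_\bj$.

\subsection{Words without repeated letters}

\begin{proposition}\label{distinct}
Suppose that $j_1,\dots,j_m$ are the distinct elements of $J$, and that $\langle j_a,\kappa\rangle=1$ for all $a$. Then $\iota_\bj$ is a based embedding.
\end{proposition}
\begin{proof}
The case $m=0$ is trivial. We use induction on $m$.\\
$\bullet$ Let $m=1$, $j=j_1$ and $\kappa_0=\kappa-\omega_j$. Consider $\chi:\tilde\Lambda_\kappa\to\tilde\Lambda_{\kappa_0}\otimes\tilde\Lambda_{\omega_j}$. The vector $\eta_{\omega_j}$ spans a trivial $\U$-module. By Lemma \ref{top}, $\U\eta_{\kappa_0}\cong\Lambda_\xi$ and $\U F_j\eta_{\omega_j}\cong\Lambda_{\mu_j}$ are based submodules. For any $x,y\in\f$, we have
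\begin{equation}\label{two terms}
\chi\bigl((x\theta_jy)^-\eta_\kappa\bigr)=x^-(y^-\eta_{\kappa_0}\otimes F_j\eta_{\omega_j})+v_j^{-1}(x\theta_jy)^-\eta_{\kappa_0}\otimes\eta_{\omega_j}.
\end{equation}
The projection to the first summand defines a map $\varphi$ from the depth one part of $\tilde\Lambda_\kappa$ to $T_\bj$. By \eqref{iota formula}, it is inverse to $\iota_\bj$. It intertwines the bar-involution with $\Psi$, since $\Psi(x^-(y^-\eta\otimes\eta))=\bar x^-(\bar y^-\eta\otimes\eta)$.

Let $c=b^-\eta_\kappa$ be a basis element of depth one, with $b\in\tilde\B$. By \eqref{two terms}, we have $\varphi(c)=\chi(c)-v_j^{-1}b^-\eta_{\kappa_0}\otimes\eta_{\omega_j}$. Here $\chi(c)$ is a canonical basis element, and $b^-\eta_{\kappa_0}$ is a basis element or zero. So $\varphi(c)$ is a pure tensor of basis elements plus a $v^{-1}\mathbb Z[v^{-1}]$-combination of such tensors. Being $\Psi$-invariant, it belongs to $\B(T_\bj)$. Hence the isomorphism $\varphi$ matches the two bases.\\
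$\bullet$ Let $m>1$ and $I'=\tilde I\setminus\{j_m\}$. The first case for $I'\subset\tilde I$ gives a based embedding $\Lambda'\otimes\Lambda''\to\tilde\Lambda_\kappa$, $z\otimes\eta\mapsto F_{j_m}z$, where $\Lambda',\Lambda''$ are the simple modules for $I'$ with the highest weights $\kappa|_{I'}$ and $-\alpha_{j_m}|_{I'}$. By induction, $T_{\bj'}$ is a based $\U$-submodule of $\Lambda'$. The depth zero part of $\Lambda''$ is $\Lambda_{\mu_{j_m}}$. By Lemma \ref{subquotient}, $T_\bj$ is a based $\U$-submodule of $\Lambda'\otimes\Lambda''$, and the embedding restricts to $\iota_\bj$.
\end{proof}

\begin{corollary}\label{Z}
Suppose that $j_1,\dots,j_m$ are the distinct elements of $J$. Let ${}_\A Z\subset\tilde\f$ be the $\A$-span of the products $x_m\theta_{j_m}\cdots x_1\theta_{j_1}x_0$ with $x_a\in{}_\A\f$. Then $\tilde\B\cap{}_\A Z$ is an $\A$-basis of ${}_\A Z$.
\end{corollary}
\begin{proof}
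For $\kappa$ as in Proposition \ref{distinct}, the module $({}_\A Z)^-\eta_\kappa=\iota_\bj({}_\A T_\bj)$ is spanned by canonical basis elements. Fix a degree occurring in ${}_\A Z$. Each $j_a$ has multiplicity one in it. So $x\mapsto x^-\eta_\kappa$ is injective on this homogeneous component of $\tilde\f$ when all $\langle i,\xi\rangle$, $i\in I$, are large. The statement follows.
\end{proof}

\section{Framed construction of the canonical bases of all tensor products}

\subsection{Words with repeated letters}

For a word $\bj=(j_1,\dots,j_m)$ in $J$, let $G_\bj$ be the group of permutations $\sigma$ of $\{1,\dots,m\}$ with $j_{\sigma(a)}=j_a$ for all $a$. We set
$$d(\sigma)=\sum_{a<b,\ \sigma(a)>\sigma(b)}j_a\cdot j_b.$$

\begin{definition}
The word $\bj$ is tight if $d(\sigma)<0$ for any $\sigma\neq1$ in $G_\bj$. It is $\kappa$-admissible if $\langle j_a,\kappa-\alpha_{j_1}-\cdots-\alpha_{j_{a-1}}\rangle>0$ for all $a$.
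\end{definition}

Both properties pass from $\bj$ to $\bj'$. Neither of them involves the vertices of $I$.

\begin{theorem}\label{tight}
If $\bj$ is tight and $\kappa$-admissible, then $\iota_\bj:T_\bj\to\tilde\Lambda_\kappa$ is a based embedding.
\end{theorem}
\begin{proof}
Firstly, we separate the repeated letters. Define an enlargement $\hat I=I\sqcup\{h_1,\dots,h_m\}$ by
$$h_a\cdot i=j_a\cdot i\ \text{ for }i\in I,\qquad h_a\cdot h_b=\delta_{a,b}\,j_a\cdot j_a.$$
Let $\hat\f,\hat\B$ be its algebra and canonical basis. Let ${}_\A Z\subset\hat\f$ be the module in Corollary \ref{Z} for the word $(h_1,\dots,h_m)$, and let $Z$ be its $\mathbb Q(v)$-span. We have $\mu_{h_a}=\mu_{j_a}$. By Proposition \ref{distinct} for $\hat I$ and by \eqref{iota formula}, there is a linear surjection
$$p:Z\to T_\bj,\qquad x_m\theta_{h_m}\cdots x_1\theta_{h_1}x_0\mapsto x_m^-(\cdots x_1^-(x_0^-\eta\otimes\eta)\cdots\otimes\eta),$$
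which sends $\hat\B\cap{}_\A Z$ into $\B(T_\bj)\cup\{0\}$. By Corollary \ref{Z}, any $b\in\B(T_\bj)$ equals $p(\hat b)$ for some $\hat b\in\hat\B\cap{}_\A Z$.

Secondly, we compare the bilinear forms. The group $G_\bj$ acts on $\hat I$ by the automorphisms $h_a\mapsto h_{\sigma(a)}$ fixing $I$. So it acts on $\hat\f$, and it preserves $\pm\hat\B$ by Theorem \ref{B}(a). Consider the monomials in the generators of $\hat\f$ which contain $\theta_{h_m},\dots,\theta_{h_1}$ once each and in this order. For such a monomial $x$, let $\pi(x)\in\tilde\f$ be obtained by replacing each $\theta_{h_a}$ by $\theta_{j_a}$. For two such monomials, we claim that
\begin{equation}\label{key}
(\pi(x),\pi(y))_{\tilde\f}=\sum_{\sigma\in G_\bj}v^{d(\sigma)}\,(x,\sigma^{-1}y)_{\hat\f}.
\end{equation}
Indeed, expand the left side by \eqref{form}. Each $\tau$ takes the position of $h_a$ in $x$ to the position of $h_{\sigma(a)}$ in $y$, for a unique $\sigma\in G_\bj$. The $\tau$ with a given $\sigma$ are exactly those which occur in $(x,\sigma^{-1}y)_{\hat\f}$. An inversion involving a letter of $I$ contributes the same factor on both sides. The inversions between two new letters contribute $v^{d(\sigma)}$ in $\tilde\f$ and $1$ in $\hat\f$. This proves \eqref{key}.

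Suppose that a linear combination $z$ of these monomials vanishes in $\hat\f$. Then \eqref{key} gives $(\pi(z),\pi(z))=0$, and so $\pi(z)=0$ by the almost orthonormality of $\tilde\B$. Hence $\pi$ is a well-defined linear map $Z\to\tilde\f$. It commutes with the bar-involutions, and it sends ${}_\A Z$ into ${}_\A\tilde\f$. For any $z,z'\in\hat\B\cap{}_\A Z$, we have $(z,\sigma^{-1}z')\in\mathbb Z[[v^{-1}]]$. Since $\bj$ is tight, \eqref{key} gives
$$(\pi(z),\pi(z'))\in\delta_{z,z'}+v^{-1}\mathbb Z[[v^{-1}]].$$
By Theorem \ref{B}(a), we obtain
\begin{equation}\label{signed}
\pi(z)\in\pm\tilde\B,\qquad\text{and}\qquad\pi(z)\neq\pm\pi(z')\ \text{ if }z\neq z'.
\end{equation}
By \eqref{iota formula}, we have $\iota_\bj(b)=\pi(\hat b)^-\eta_\kappa\in\pm\B(\tilde\Lambda_\kappa)\cup\{0\}$. In particular, $\iota_\bj$ maps $L(T_\bj)$ into $L(\tilde\Lambda_\kappa)$.

Thirdly, we prove $\iota_\bj(b)\in\B(\tilde\Lambda_\kappa)$ by induction on $m$. The case $m=0$ is Lemma \ref{top}. Let $m>0$ and $j=j_m$.\\
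$\bullet$ Suppose that $b=b'\otimes\eta$ with $b'\in\B(T_{\bj'})$, and let $\hat b'$ be its lift for the word $\bj'$. By induction, $c=\pi(\hat b')^-\eta_\kappa$ is a basis element, and so $\pi(\hat b')\in\tilde\B$. The letter $h_m$ does not occur in $\hat b'$, so $\theta_{h_m}\hat b'$ has the norm $(1-v_j^{-2})^{-1}(\hat b',\hat b')$ by \eqref{form}. Thus it lies in $\pm\hat\B\cap{}_\A Z$. By \eqref{signed} and Theorem \ref{B}(b), we get $\theta_j\pi(\hat b')\in\tilde\B$. The degree of $c$ lies in $j_1+\cdots+j_{m-1}+\mathbb N[I]$, so the weight of $c$ is positive on $j$ by admissibility. By integrability, $\iota_\bj(b)=F_jc$ is nonzero, and so it is a basis element.\\
$\bullet$ In general, $b=\tilde f_{i_1}\cdots\tilde f_{i_k}(b'\otimes\eta)$ with $i_1,\dots,i_k\in I$, by \eqref{rule}. The map $\iota_\bj$ commutes with Kashiwara's operators. So $\iota_\bj(b)$ is congruent modulo $v^{-1}L(\tilde\Lambda_\kappa)$ to an element of $\B(\tilde\Lambda_\kappa)\cup\{0\}$. This element is nonzero, since $\tilde e_{i_k}\cdots\tilde e_{i_1}$ takes it to $\iota_\bj(b'\otimes\eta)$. Hence $\iota_\bj(b)\in\B(\tilde\Lambda_\kappa)$.

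By \eqref{signed}, distinct $b$ have distinct images. So $\iota_\bj$ is a based embedding.
\end{proof}

\subsection{One module for all tensor products}

We define the enlargement $I^{\mathrm u}=I\sqcup\{i'\mid i\in I\}\sqcup\{o\}$ by
$$i'\cdot l=-d_i\delta_{i,l},\quad i'\cdot l'=2\delta_{i,l},\quad o\cdot i=0,\quad o\cdot i'=-4,\quad o\cdot o=2\quad\text{for any }i,l\in I.$$
Then $\mu_{i'}=\omega_i$ and $\mu_o=0$. If $I$ is symmetric, then so is $I^{\mathrm u}$, and it is the framed datum of \cite{Fang-Lan} with one more vertex. Let $\Lambda^{\mathrm u}$ be the simple module for $I^{\mathrm u}$ with the highest weight $\omega_o$.

\begin{lemma}\label{word}
For any $i_1,\dots,i_n\in I$, the word $\bj=(o,i_1',o,i_2',\dots,o,i_n')$ is tight and $\omega_o$-admissible.
\end{lemma}
\begin{proof}
The integer in the admissibility condition is $2k-1$ for $a=2k-1$, and it is at least $4k-2(k-1)$ for $a=2k$. So $\bj$ is admissible.

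For $\rho\in S_n$, let $\ell(\rho)$ be its number of inversions, and let $D(\rho)=\sum_a|\rho(a)-a|$. We recall why $\ell(\rho)<D(\rho)$ for $\rho\neq1$, see \cite{DG}. An inversion $a<b$, $\rho(a)>\rho(b)$ satisfies either $a\leqslant\rho(b)<\rho(a)$ or $\rho(b)<a<b$. For a fixed $a$, there are at most $\max(\rho(a)-a,0)$ inversions of the first kind. For a fixed $b$, there are at most $\max(b-\rho(b)-1,0)$ of the second kind. Since $\rho(b)<b$ for some $b$, the inequality follows.

Any $\sigma\in G_\bj$ has the form $\sigma(2a-1)=2\rho_1(a)-1$, $\sigma(2a)=2\rho_2(a)$ with $\rho_1,\rho_2\in S_n$. Let $q$ be the number of inversions of $\sigma$ between an odd and an even position. There are $a-1$ even positions before $2a-1$, and $\rho_1(a)-1$ before its image. So $2a-1$ takes part in at least $|\rho_1(a)-a|$ of these inversions. Hence $q\geqslant D(\rho_1)$, and likewise $q\geqslant D(\rho_2)$. For $\sigma\neq1$, we obtain
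$$d(\sigma)\leqslant2\ell(\rho_1)+2\ell(\rho_2)-4q<2D(\rho_1)+2D(\rho_2)-4q\leqslant0.$$
So $\bj$ is tight.
\end{proof}

\begin{theorem}\label{universal}
For any Cartan datum $(I,\cdot)$, any $n\geqslant1$ and any $\lambda_1,\dots,\lambda_n\in X^+$, there is an embedding of $\U$-modules
$$\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}\longrightarrow\Lambda^{\mathrm u}$$
which sends the canonical basis of the tensor product into the canonical basis of $\Lambda^{\mathrm u}$.
\end{theorem}
\begin{proof}
Write each $\lambda_k$ as a sum of fundamental weights. By \eqref{chi} and Lemma \ref{subquotient}, the tensor product is a based submodule of some $\Lambda_{\omega_{i_1}}\otimes\cdots\otimes\Lambda_{\omega_{i_N}}$. Up to trivial factors, this is $T_\bj$ for $\kappa=\omega_o$ and $\bj=(o,i_1',\dots,o,i_N')$. Now apply Lemma \ref{word} and Theorem \ref{tight}.
\end{proof}

Thus the matrices of $E_i,F_i$ on all tensor products are submatrices of their matrices on $\Lambda^{\mathrm u}$. For symmetric $I$, the positivity of these matrices proved in \cite{Fang-Lan} follows from \cite[Theorem 22.1.7]{Lusztig} for this one module.

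\subsection{Example}
Let $I=\{i\}$ with $i\cdot i=2$. The Cartan matrix of $I^{\mathrm u}=\{i,i',o\}$ is
$$\begin{pmatrix}2&-1&0\\-1&2&-4\\0&-4&2\end{pmatrix}.$$
The canonical basis of $\Lambda_{\omega_i}\otimes\Lambda_{\omega_i}$ consists of
$$\eta\otimes\eta,\qquad F_i\eta\otimes\eta,\qquad\eta\otimes F_i\eta+v^{-1}F_i\eta\otimes\eta,\qquad F_i\eta\otimes F_i\eta.$$
With $P=F_{i'}F_o$, their images in $\Lambda^{\mathrm u}$ are
$$P^2\eta_{\omega_o},\qquad PF_iP\eta_{\omega_o},\qquad F_iP^2\eta_{\omega_o},\qquad F_i^{(2)}P^2\eta_{\omega_o}.$$
Without the vertex $o$, the word $(i',i')$ would send $\eta\otimes\eta$ to $[2]F_{i'}^{(2)}\eta_\kappa$, which is not a basis element.

\subsection{Lowest weight factors}
Let ${}^\omega M$ be the twist of $M$ by the automorphism $\omega$ of $\U$ which exchanges $E_i$ and $F_i$.

\begin{corollary}
For any dominant weights $\lambda_1,\dots,\lambda_n$ and $0\leqslant s\leqslant n$, the module
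$${}^\omega\Lambda_{\lambda_1}\otimes\cdots\otimes{}^\omega\Lambda_{\lambda_s}\otimes\Lambda_{\lambda_{s+1}}\otimes\cdots\otimes\Lambda_{\lambda_n}$$
with the canonical basis of \cite[Theorem 2.9]{Bao-Wang} is a based $\U$-subquotient of ${}^\omega\Lambda^{\mathrm u}\otimes\Lambda^{\mathrm u}$.
\end{corollary}
\begin{proof}
The composition of $\omega\otimes\omega$ with the flip fixes $\Theta$ and takes $\Delta(u)$ to $\Delta(\omega(u))$. So the product of the first $s$ factors is isomorphic to ${}^\omega(\Lambda_{\lambda_s}\otimes\cdots\otimes\Lambda_{\lambda_1})$ as a based module. By Theorem \ref{universal}, it is a based submodule of ${}^\omega\Lambda^{\mathrm u}$. The product of the remaining factors is a based submodule of $\Lambda^{\mathrm u}$, and it lies in a single depth by \eqref{iota formula}. Now apply Lemma \ref{subquotient}.
\end{proof}

\section{One new vertex in finite type}

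In this section, $I$ is of finite type, and $\tilde I$ is a connected enlargement which is not of finite type. Such an enlargement with $|J|=1$ always exists. For connected $I$, one can take the corresponding affine datum.

\begin{theorem}\label{finite type}
For any $\lambda_1,\dots,\lambda_n\in X^+$, there exists $\kappa\in\tilde X^+$ such that $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ is a based $\U$-subquotient of $\tilde\Lambda_\kappa$.
\end{theorem}

The proof follows Lemma \ref{weights}.

\subsection{Extremal vectors}
Let $W\subset\tilde W$ be the Weyl groups of $I$ and $\tilde I$, and let $w_I$ be the longest element of $W$. For any $w\in\tilde W$, let $\eta_{w\kappa}\in\B(\tilde\Lambda_\kappa)$ be the extremal vector, and let $\B_w(\kappa)\subset\B(\tilde\Lambda_\kappa)$ be the Demazure crystal. By \cite[Section 3.2]{Kashiwara-1993}, the sets $\B_w(\kappa)$ increase with $w$ in the Bruhat order, $\B_w(\kappa)\cup\{0\}$ is stable under all $\tilde e_j$, and
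\begin{equation}\label{Demazure}
\B_1(\kappa)=\{\eta_\kappa\},\qquad\B_w(\kappa)=\bigcup_{k\geqslant0}\tilde f_j^{\,k}\B_{s_jw}(\kappa)\setminus\{0\}\quad\text{if }s_jw<w.
\end{equation}

\begin{lemma}\label{standard}
For any $\kappa,\kappa'\in\tilde X^+$ and $b\in\B_w(\kappa)$, we have $b\diamondsuit\eta_{w\kappa'}\in\chi(\B_w(\kappa+\kappa'))$.
\end{lemma}
\begin{proof}
This is clear for $w=1$. Otherwise, choose $j\in\tilde I$ with $s_jw<w$. Then $\varphi_j(\eta_{w\kappa'})=0$, and \eqref{rule} gives $\tilde e_j^{\max}(b\diamondsuit\eta_{w\kappa'})=\tilde e_j^{\max}b\,\diamondsuit\,\eta_{s_jw\kappa'}$. Since $\tilde e_j^{\max}b\in\B_{s_jw}(\kappa)$, this element lies in $\chi(\B_{s_jw}(\kappa+\kappa'))$ by induction on the length of $w$. Now use \eqref{Demazure}.
\end{proof}

\begin{lemma}
There are $w_1,w_2,\dots\in\tilde W$ such that $w_k$ is the shortest element of $Ww_k$, and $w_{k+1}\geqslant w_Iw_k$ for all $k$.
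\end{lemma}
\begin{proof}
It is enough to find, for any $w\in\tilde W$, an element $w'\geqslant w$ which is shortest in $Ww'$. Let $c$ be a Coxeter element of $\tilde W$, and let $N=\ell(w)+\ell(w_I)$. Since $\tilde W$ is infinite and irreducible, the word $c^N$ is reduced by \cite{Speyer}. Write $c^N=uw'$ with $u\in W$ and $w'$ shortest in its coset. By the exchange property, a reduced word for $w'$ is obtained from $c^N$ by deleting $\ell(u)\leqslant\ell(w_I)$ letters. At least $\ell(w)$ copies of $c$ stay intact, so this word has a reduced word for $w$ as a subword.
\end{proof}

We fix such a sequence. For any $\kappa'\in\tilde X^+$, the vector $\eta_{w_k\kappa'}$ is killed by $E_i$ for all $i\in I$. So $X_k=\{(w_k\kappa')|_I\mid\kappa'\in\tilde X^+\}$ is a submonoid of $X^+$. It generates $X$ as a group, because $\tilde X^+$ generates $\tilde X$.

\begin{proposition}\label{chain}
Let $\kappa_1,\dots,\kappa_N\in\tilde X^+$ and $y_k=(w_k\kappa_k)|_I$. Then $\Lambda_{y_1}\otimes\cdots\otimes\Lambda_{y_N}$ is a based $\U$-subquotient of $\tilde\Lambda_{\kappa_1+\cdots+\kappa_N}$ whose basis lies in $\B_{w_Iw_N}(\kappa_1+\cdots+\kappa_N)$.
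\end{proposition}
\begin{proof}
Let $\kappa=\kappa_1+\cdots+\kappa_{N-1}$, and let $M$ be the product of the first $N-1$ factors. By induction on $N$, $M$ is a based subquotient of $\tilde\Lambda_\kappa$ with $\B(M)\subset\B_{w_N}(\kappa)$; for $N=1$ both modules are trivial. By Lemma \ref{top}, $\U\eta_{w_N\kappa_N}\cong\Lambda_{y_N}$ is a based submodule of $\tilde\Lambda_{\kappa_N}$, and it lies in a single depth. By Lemma \ref{subquotient}, $M\otimes\Lambda_{y_N}$ is a based subquotient $V'/V''$ of $\tilde\Lambda_\kappa\otimes\tilde\Lambda_{\kappa_N}$.

Each of its basis elements is obtained by operators $\tilde f_i$, $i\in I$, from some $b\diamondsuit\eta_{w_N\kappa_N}$ with $b\in\B(M)$. The latter lies in $\chi(\B_{w_N}(\kappa+\kappa_N))$ by Lemma \ref{standard}. Since $s_iw_Iw_N<w_Iw_N$ for $i\in I$, the set $\B_{w_Iw_N}(\kappa+\kappa_N)\cup\{0\}$ is stable under these $\tilde f_i$ by \eqref{Demazure}. So the whole basis of $V'/V''$ lies in $\chi(\B_{w_Iw_N}(\kappa+\kappa_N))$. Hence $V'/V''\cong\chi^{-1}(V')/\chi^{-1}(V'')$ as based modules.
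\end{proof}

\subsection{Arbitrary highest weights}

\begin{lemma}\label{weights}
Let $K$ be a set of $2|I|^2$ positive integers. For any $\lambda\in X^+$, there are $y_k\in X_k$, $k\in K$, such that $\Lambda_\lambda$ is a based subquotient of $\bigotimes_{k\in K}\Lambda_{y_k}$.
\end{lemma}
\begin{proof}
Let $r=|I|$, and let $x_k\in X_k$ come from a strictly dominant weight of $\tilde I$. Then $x_k-s_ix_k$ is a nonzero multiple of $\alpha_i$ for any $i\in I$. So the orbit $Wx_k$ spans $X_{\mathbb R}$. Its sum is zero, and so it generates $X_{\mathbb R}$ as a convex cone.

We use B\'ar\'any's theorem \cite{Barany}: if a vector of $\mathbb R^r$ lies in the convex cone of each of $r$ sets, then it lies in the convex cone of $r$ vectors, one from each set. Divide $K$ into $2r$ parts of size $r$, and apply the theorem to the $2r$ vectors $\pm\omega_i$. We obtain $u_k\in W$ such that the vectors $u_kx_k$, $k\in K$, generate $X_{\mathbb R}$ as a convex cone.

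Consider the monoid $H=\sum_{k\in K}u_kX_k$. For any $h\in H$, the vector $-h$ is a nonnegative rational combination of the $u_kx_k$. So $-th\in H$ for some integer $t\geqslant1$, and then $-h=(t-1)h-th\in H$. Thus $H$ is a group. Since $X_k$ generates $X$, we get $H=X$. Hence $\lambda=\sum_ku_ky_k$ with $y_k\in X_k$.

By the PRV theorem \cite{Kumar,Mathieu}, for any $y,y'\in X^+$ and $u,u'\in W$, the simple module whose highest weight is conjugate to $uy+u'y'$ occurs in $\Lambda_y\otimes\Lambda_{y'}$. Applying it repeatedly, we see that $\Lambda_\lambda$ occurs in $\bigotimes_k\Lambda_{y_k}$. Finally, any finite-dimensional based module has a filtration by based submodules whose quotients are simple modules with their canonical bases. To see this, apply Lemma \ref{top} to a basis element of maximal weight and pass to the quotient. So $\Lambda_\lambda$ is a based subquotient.
\end{proof}

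\begin{proof}[Proof of Theorem \ref{finite type}]
Let $N=2|I|^2n$, and divide $\{1,\dots,N\}$ into $n$ consecutive intervals of equal size. Apply Lemma \ref{weights} to $\lambda_a$ and the $a$-th interval, for each $a$. By Lemma \ref{subquotient} and associativity, $\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_n}$ is a based subquotient of the resulting module $\Lambda_{y_1}\otimes\cdots\otimes\Lambda_{y_N}$. Now use Proposition \ref{chain}.
\end{proof}

\section{Optimality}

Let $I$ and $\tilde I=I\sqcup J$ be arbitrary again. Suppose that a tensor product $T$ is a based subquotient of $\tilde\Lambda_\kappa$, so that $\B(T)\subset\B(\tilde\Lambda_\kappa)$. We call this realization \emph{framed} if the degree of the top vector $\eta\otimes\cdots\otimes\eta$ lies in $\mathbb N[J]$. The realizations in \cite{Fang-Lan} and in Theorem \ref{universal} are framed. For symmetric $I$, let $\mathrm{val}(l)=-\sum_{i\in I,\,i\neq l}i\cdot l$ be the number of edges of $I$ at $l$.

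\begin{theorem}\label{lower bound}
We have $|J|\geqslant|I|+1$ in each of the following cases.\\
{\rm(a)} Every tensor product has a framed realization in some $\tilde\Lambda_\kappa$.\\
{\rm(b)} The datum $I$ is symmetric, each $l\in I$ has at least three neighbours in $I$ or satisfies $\mathrm{val}(l)\geqslant4$, and every tensor product of three factors is a based subquotient of some $\tilde\Lambda_\kappa$.
\end{theorem}
\begin{proof}
Fix $i\in I$ and $n\geqslant2$, and suppose that $T=\Lambda_{\omega_i}^{\otimes n}$ is a based subquotient of $\tilde\Lambda_\kappa$. Let $t=\eta^{\otimes n}$. By \eqref{chi} and Theorem \ref{BW}, the vectors
$$t_k=F_i(\eta^{\otimes k})\otimes\eta^{\otimes(n-k)},\qquad1\leqslant k\leqslant n,$$
are distinct elements of $\B(T)$, and $E_it_k=[k]_i\,t$. Write the degree of $t$ in $\tilde\Lambda_\kappa$ as $\nu+\beta$, with $\nu=j_1+\cdots+j_m\in\mathbb N[J]$ and $\beta\in\mathbb N[I]$. Then each $t_k$ has the degree $\nu+\beta+i$, and
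\begin{equation}\label{weight}
n\omega_i=\kappa|_I+\mu_{j_1}+\cdots+\mu_{j_m}-\sum_{l\in I}\beta_l\alpha_l.
\end{equation}

Firstly, we show that at least two of the weights $\kappa|_I,\mu_{j_1},\dots,\mu_{j_m}$ are nonzero. Let $N$ be the part of $\tilde\Lambda_\kappa$ with degrees in $\nu+\mathbb N[I]$. It is a based direct summand over $\U$. By \eqref{iota formula}, it is the sum of the images of the $\iota_\bj$, where $\bj$ runs over the orderings of $j_1,\dots,j_m$. If at most one of the weights were nonzero, then $N$ and its subquotients would be sums of copies of one simple module. But the summand of $T$ spanned by $\B(T)\cap N$ contains the highest weight vectors $t$ and $t_2-[2]_it_1$, whose weights differ.

Secondly, we may assume $\beta=0$. In case (a), this is the hypothesis, for every $n$. In case (b), take $n=3$ and apply $\sum_{l\in I}\langle l,-\rangle$ to \eqref{weight}. We get
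$$3\geqslant2+\sum_{l\in I}\beta_l(\mathrm{val}(l)-2).$$
If $\beta\neq0$, then $\beta=l$ for a vertex with $\mathrm{val}(l)=3$. This vertex has three neighbours, and the right side of \eqref{weight} is positive on each of them. This is impossible for $3\omega_i$.

Thirdly, since $\beta=0$, all $\mu_{j_a}$ lie in $\mathbb N\omega_i$ by \eqref{weight}, and one of them is nonzero. So for any $i\in I$, there is $j(i)\in J$ such that $\mu_{j(i)}$ is a positive multiple of $\omega_i$. These $|I|$ vertices are distinct. Suppose that they exhaust $J$. Then $\nu=mj$ with $j=j(i)$. By the Serre relation, $\tilde\f_{mj+i}$ is spanned by the $\theta_j^a\theta_i\theta_j^{m-a}$ with $0\leqslant a\leqslant\min(m,-\langle j,\alpha_i\rangle)$. The $t_k$ are linearly independent, and so
$$n\leqslant1+\min(m,-\langle j,\alpha_i\rangle).$$
In case (a), this fails for large $n$. In case (b), we have $n=3$, so both $m$ and $-\langle j,\alpha_i\rangle$ are at least $2$. Since $d_i=1$, we have $\langle i,\mu_j\rangle=-i\cdot j\geqslant-\langle j,\alpha_i\rangle\geqslant2$. Then \eqref{weight} gives $3\geqslant m\langle i,\mu_j\rangle\geqslant4$, a contradiction. Hence $|J|\geqslant|I|+1$.
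\end{proof}

Cartan data as in (b) exist in every rank $r\geqslant2$. For each of them, Theorems \ref{universal} and \ref{lower bound} show that $2r+1$ is exactly the least rank of an enlargement whose simple highest weight modules contain all tensor products as based subquotients. In finite type, this least rank is $r+1$, by Theorem \ref{finite type} and since a tensor product need not be simple.

\end{document}
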